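# Non-Hermitian Response of a One-Dimensional Bose Liquid to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-Hermitian linear response theory expresses the effect of weak dissipation through equilibrium correlations. Combined with a Wick approximation, it predicts that the momentum distribution of a critical state relaxes as a stretched exponential that measures an anomalous dimension. We solve a proposed benchmark, one-dimensional hard-core bosons, without this approximation and to all orders in the dissipation rate $\gamma$, at times of order $\gamma^{-1/2}$. For every filling and every local parity-conserving jump operator, we prove that the one-body density matrix is multiplied by an explicit scaling function. The momentum peak decays as a Gaussian in time. For dephasing the law is $\exp(-8\gamma v_Ft^2/\pi^2)$, whereas the Wick approximation gives an exponent proportional to $\gamma t^{1/2}$. We also solve the Luttinger model with one-body loss exactly. There the interaction changes the coefficient of $t^2$ but not the power.

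---

Weak dissipation can probe quantum matter if the signal can be traced back to the unperturbed state. Pan, Chen, Chen and Zhai [1] supplied this link at first order in $\gamma$. To apply it to the momentum distribution, they factorized boson correlations by Wick's theorem and exponentiated the result. For a critical state with spectral exponent $\eta$, this gives the relaxation factor $\exp(-2\kappa t^{2\eta-1})$ with $\kappa\propto\gamma$. As a benchmark they proposed one-dimensional bosons under dephasing, with $\eta=3/4$ in the hard-core (Tonks) limit. The same calculation, with $\eta=1-1/(4K)$, was later used to interpret loss measurements in Luttinger liquids of parameter $K$ [2]. Neither the factorization nor the exponentiation is controlled in a strongly interacting system.

Here we control both steps for hard-core bosons. We prove that exponentiation in real space becomes exact at weak dissipation, and we compute the response that has to be exponentiated. It grows as $t^2$, so the stretched exponential fails in this benchmark (Table I). The first-order formula of Ref. [1] remains correct. The discrepancy comes from the Wick approximation.

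Several earlier ideas are close to ours. The picture of ballistic quasiparticles that flip the sign of an order parameter is due to Sachdev and Young, for a gapped chain [3]. Marino and Silva found a coherence length inversely proportional to time in a noisy Ising chain [4]. Gaussian decay has been linked to ballistic operator growth in Loschmidt echoes [5]. Pocklington and Clerk found it numerically for magnetic order under loss, and they also studied critical states under Pauli noise [6]. Other work on dissipative liquids treats density correlations [7], jump operators linear in the phonons [8], or rapidity distributions at times of order $1/\gamma$ [9]. To our knowledge, the scaling function below, and its derivation from a microscopic master equation for a gapless state, are new.

| | Wick approximation [1] | This work |
|---|---|---|
| First-order change of the peak | $\propto\gamma t^{1/2}$ | $\propto\gamma t^2$ |
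| Relative peak height | $\exp(-2\kappa t^{1/2})$ | $\exp(-8\gamma v_Ft^2/\pi^2)$ |
| Decay time | $\propto\gamma^{-2}$ | $\propto\gamma^{-1/2}$ |

*Table I. Hard-core bosons under weak dephasing.*

## General Formalism

With the normalization of Ref. [1], observables evolve by

$$
\frac{dW}{dt}=i[H,W]+\gamma\sum_yD_yW,\qquad D_yW=2O_y^\dagger WO_y-\{O_y^\dagger O_y,W\}.\tag{1}
$$

The non-Hermitian linear response is the first-order term

$$
\delta\langle W\rangle=\gamma\int_0^tds\sum_y\langle D_yW(s)\rangle,\qquad W(s)=e^{iHs}We^{-iHs}.\tag{2}
$$

We take hard-core bosons on the infinite chain, with $H=-\sum_j(a_j^\dagger a_{j+1}+\text{h.c.})$. The initial state $\Omega$ is the ground state at filling $0<\nu<1$, and $\langle\cdot\rangle$ denotes its expectation. In Jordan–Wigner fermions $c_j$, it is the Fermi sea $|k|<k_F=\pi\nu$. A particle or hole of momentum $k$ has velocity $v(k)=2\sin k$, and $v_F=v(k_F)$.

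The jump operators $O_y$ are the translates of a finite-range operator $O$ that conserves the parity of the particle number. Examples are dephasing, pair loss and incoherent hopping. We study the one-body density matrix $g(x,t)$, the expectation of $a_0^\dagger a_x$ at time $t$. Initially $g(x,0)\sim C_\nu x^{-1/2}$ with $C_\nu>0$.

The vector $O\Omega$ is a superposition of states with a bounded, even number of particles and holes. Let $\mu$ be the measure on their momenta given by the squared amplitude. For each configuration, order the velocities as $u_1\le\dots\le u_{2n}$ and put

$$
B=[u_1,u_2]\cup[u_3,u_4]\cup\dots\cup[u_{2n-1},u_{2n}].
$$

Writing $|\cdot|$ for length and $\triangle$ for symmetric difference, define

$$
\Phi(x,t)=4\gamma\int_0^tds\int d\mu\;\big|\,sB\,\triangle\,(sB+x)\,\big|.\tag{3}
$$

**Theorem 1.** *Fix $\nu$, $O$ and $A>1$. There are positive constants $C,\delta,x_0$ such that, for $0<\gamma\le1$, $t\ge0$ and integers $x_0\le x\le\gamma^{-A}$,*

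$$
\left|\frac{g(x,t)}{g(x,0)}-e^{-\Phi(x,t)}\right|\le C\gamma^{\delta}e^{C\gamma t^2}.\tag{4}
$$

*For $x\ge4t$,*

$$
\Phi=\Gamma\gamma t^2,\qquad\Gamma=4\int|B|\,d\mu,\tag{5}
$$

*and $\Gamma>0$ unless $O$ is a multiple of the identity. For every $\epsilon>0$, the linear response (2) satisfies*

$$
\frac{\delta g(x,t)}{g(x,0)}=-\Phi(x,t)+O(\gamma t^{7/4+\epsilon})\tag{6}
$$

*as $t\to\infty$, uniformly for $x_0\le x\le t^A$.*

The error in (4) vanishes as $\gamma\to0$ at fixed $\gamma t^2$, a regime in which every order of perturbation theory contributes. It still vanishes when $\gamma t^2$ is a small multiple of $\ln(1/\gamma)$.

Equation (3) has a simple meaning. A dissipative event emits excitations, and each one that ends up between $0$ and $x$ reverses the sign of the correlation. For an event that occurred a time $s$ earlier, the length in (3) measures the positions that give an odd number of reversals. This length grows linearly with $s$, which produces $t^2$.

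The difficulty is that $g(x,0)$ is small and the state is gapless, so errors must be controlled relative to $x^{-1/2}$. The Supplementary Material gives the full proof.

## Application to Momentum Distribution

The momentum distribution of a segment of $\ell$ sites is

$$
n_k(t)=\sum_{|x|<\ell}\Big(1-\frac{|x|}{\ell}\Big)e^{-ikx}g(x,t).
$$

Set $t=\tau/\sqrt\gamma$, $\ell=L/\sqrt\gamma$ and $k=p\sqrt\gamma$, and let $\Phi_1$ be (3) with $\gamma=1$. Inserting (4) gives a Riemann sum, to which the terms $|x|<x_0$ contribute only $O(1)$. Hence, as $\gamma\to0$,

$$
\gamma^{1/4}n_k(t)\to2C_\nu\int_0^L\frac{d\xi}{\sqrt\xi}\Big(1-\frac\xi L\Big)\cos(p\xi)\,e^{-\Phi_1(\xi,\tau)}.\tag{7}
$$

For longer segments, $\gamma^{-1/2}\ll\ell\le\gamma^{-A}$, the distances $x<4t$ carry a vanishing fraction $O(\sqrt{t/\ell})$ of the peak. Then

$$
\frac{n_{k=0}(t)}{n_{k=0}(0)}\to e^{-\Gamma\tau^2}.\tag{8}
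$$

*Two-Body Dissipation.* This is the name used in Ref. [1] for dephasing, $O=a_0^\dagger a_0$. It creates one particle $k$ and one hole $h$, with $d\mu=dk\,dh/(2\pi)^2$. Therefore

$$
\Phi=8\gamma\int_0^tds\int_{k_F<|k|<\pi}\frac{dk}{2\pi}\int_{|h|<k_F}\frac{dh}{2\pi}\,\min\big(x,\,s|v(k)-v(h)|\big).
$$

The integral for $x\ge4t$ is evaluated in Section III and gives, at every filling,

$$
\Gamma=\frac{8v_F}{\pi^2}.\tag{9}
$$

At $t\sim\gamma^{-1/2}$ the stretched exponential predicts a relative change of order $\gamma^{3/4}$. The true change is of order one.

Pair loss, $O=a_0a_1$, is also covered. It creates two holes, with $d\mu=[1-\cos(h-h')]\,dh\,dh'/(2\pi)^2$ on the square $|h|,|h'|<k_F$.

*One-Body Dissipation.* The operator $a_y$ changes parity, so Theorem 1 does not apply to it. We treat it in the Luttinger model [10], the effective theory from which $\eta=1-1/(4K)$ is obtained. There the boson is proportional to $e^{i\theta}$, where $\theta$ is the phase field smoothed over a short length $a$. Loss of $q$ atoms is represented by $O_y=\sqrt{\rho_q}\,e^{iq\theta(y)}$, and the sum in (1) becomes an integral. For $q=1$, the constant $\rho_1$ is the density.

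**Theorem 2.** *In the Luttinger model with sound velocity $v$, for any initial state and all $\gamma,t,x\ge0$, dissipation multiplies $g(x,t)$ by $e^{-\Phi}$, where*

$$
\Phi=4\gamma\rho_q\Big(1-\cos\frac{q\pi}{2K}\Big)\int_0^t\min(x,2vs)\,ds+O(\gamma\rho_qat).\tag{10}
$$

For one-body loss and $x\ge2vt$, the leading term is $4\gamma\rho_1v[1-\cos(\pi/2K)]\,t^2$. The decay is thus Gaussian for every $K>1/4$.

The two theorems agree where they overlap. For $K=1$ and $q=2$, the leading term of (10) equals (3) with $\mu$ concentrated on two holes at opposite Fermi points. Theorem 1 also shows that excitations far from the Fermi points contribute at the same order. The coefficient in (10) is therefore exact for the Luttinger model, but need not be exact for a microscopic gas.

*Width versus Height.* Ref. [1] predicts that the width and the height of the distribution follow one function of time. Under dephasing, however, $\sum_yD_yH=-2H$, so the kinetic energy decays exactly as $e^{-2\gamma t}$. The lattice width $\int dk\,(1-\cos k)\,n_k$ therefore changes only by $O(\sqrt\gamma)$ during the time in which the peak collapses. The two quantities relax on different time scales.

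## Experimental Predictions

Consider a uniform lattice Tonks gas near its ground state, subject to weak light scattering. The peak of a long segment should fall by a factor $e$ at

$$
t_*=\frac{\pi}{\sqrt{8\gamma v_F}},
$$

with $v_F$ measured in sites per unit time. Curves taken at different scattering rates should collapse when plotted against $\sqrt\gamma\,t$. Reducing $\gamma$ by a factor of four should double the decay time, whereas the stretched exponential would lengthen it sixteenfold. For segments comparable to $v_Ft_*$, Eq. (7) gives the line shape.

Our results do not address the two-dimensional experiment of Ref. [11]. The experiment of Ref. [2] measures the total atom number. For uniform one-body loss and any number-conserving Hamiltonian, Eq. (1) gives exactly $N(t)=N(0)e^{-2\gamma t}$. A non-exponential decay of $N$ must therefore involve physics outside that model, which we do not attempt to identify.

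## Outlook

In both models solved here, the power of time in the dissipative response is set by ballistic propagation and does not measure the anomalous dimension. Equilibrium information survives in the coefficient and in the scaling function. Microscopic proofs for one-body loss and for $K\ne1$ remain open. Our exponent $\delta$ is small and has not been optimized, so (4) establishes the limit without giving a practical error bar at a fixed rate.

---

# Supplementary Material

Constants $C,c$ may depend on $\nu$, $O$, $A$ and $\epsilon$. We work in the Fock space built on $\Omega$. A *field* is a linear combination of the $c_j$ and $c_j^\dagger$ with square-summable coefficients. Its operator norm is equivalent to the $\ell^2$ norm of these coefficients.

## I. Ground-State Correlations with a String

Put $\alpha_j=c_j^\dagger+c_j$ and $\beta_j=c_j^\dagger-c_j$, and define

$$
S=(a_0+a_0^\dagger)(a_x+a_x^\dagger)=\beta_0\alpha_1\,\beta_1\alpha_2\cdots\beta_{x-1}\alpha_x.
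$$

Then $S=S^\dagger=S^{-1}$, and

$$
a_0^\dagger a_x=c_0^\dagger c_0\,c_xc_x^\dagger\,S.\tag{S1}
$$

Conjugation by $S$ acts unitarily on the coefficients of fields. It sends $c_j$ to $-c_j$ for $0<j<x$, and fixes $c_j$ for $j<0$ or $j>x$.

Let $\chi(k)$ equal $1$ on the Fermi sea and $-1$ elsewhere, with Fourier coefficients $\chi_j$. We have $\langle\alpha_i\alpha_j\rangle=-\langle\beta_i\beta_j\rangle=\delta_{ij}$ and $\langle\beta_i\alpha_j\rangle=\chi_{i-j}$. Wick's theorem for the fermions gives [12]

$$
2g(x,0)=\langle S\rangle=\det T,\qquad T=(\chi_{i-j-1})_{0\le i,j<x}.
$$

We use the following case of Ehrhardt's Fisher–Hartwig theorem [13]. Let $f_b(k)=e^{ib(k-\pi)}$ on $(0,2\pi)$, extended periodically. Let $b_1,b_2$ be real nonintegers with $|b_1-b_2|<1$. Then the $x\times x$ Toeplitz determinant with symbol $f_{b_1}(k-k_F)f_{b_2}(k+k_F)$ is asymptotic to a nonzero constant times $x^{-b_1^2-b_2^2}$.

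The symbol of $T$ is $e^{ik}\chi(k)$, which is the case $b_1=b_2=1/2$. We can thus choose $x_0$ so that $|\langle S\rangle|\ge cx^{-1/2}$ for $x\ge x_0$.

**Lemma 1.** *For every $\epsilon>0$ and $x\ge x_0$, $\|T^{-1}\|\le Cx^\epsilon$.*

*Proof.* Let $Q=(\chi_{i-j})_{0\le i,j<x}$, which is Hermitian. Both $T$ and $Q$ have norm at most one. After a cyclic permutation of columns they differ in one column. Their singular values, in decreasing order, therefore satisfy $\lambda_{j+1}(T)\le\lambda_j(Q)$.

Fix $0<\vartheta<\pi/2$ and let $Q_\vartheta=Q\cos\vartheta+i\sin\vartheta$. Its singular values are $(\lambda_j(Q)^2\cos^2\vartheta+\sin^2\vartheta)^{1/2}$. Each is at least $\lambda_j(Q)$ and at least $\sin\vartheta$. Hence

$$
\prod_{j\le x-1}\lambda_j(T)\le\prod_{j\le x-2}\lambda_j(Q)\le\frac{|\det Q_\vartheta|}{\sin^2\vartheta}.
$$

Up to a constant phase, the symbol of $Q_\vartheta$ is the case $b_1=-b_2=\vartheta/\pi-1/2$. So $|\det Q_\vartheta|\le Cx^{-1/2+2\vartheta/\pi}$. Dividing $|\det T|$ by the product above gives $\lambda_x(T)\ge cx^{-2\vartheta/\pi}$, and $\vartheta$ can be taken arbitrarily small. ∎

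Define $\langle X\rangle_S=\langle XS\rangle/\langle S\rangle$. The first part of the next lemma is the generalized Wick theorem [14].

**Lemma 2.** *For fields $\psi_a$, the expectation $\langle\psi_1\cdots\psi_{2n}\rangle_S$ is the Pfaffian of the entries $\langle\psi_a\psi_b\rangle_S$, $a<b$. Moreover,*

$$
|\langle\psi\psi'\rangle_S|\le M\|\psi\|\|\psi'\|,\qquad M=Cx^\epsilon\ge1.
$$

*Proof.* Apply Wick's theorem to the $\psi_a$ together with the $2x$ factors of $S$:

$$
\langle\psi_1\cdots\psi_{2n}S\rangle=\operatorname{Pf}\begin{pmatrix}P&F\\-F^{\mathsf T}&G\end{pmatrix}=\operatorname{Pf}G\;\operatorname{Pf}\big(P+FG^{-1}F^{\mathsf T}\big).
$$

Here $\operatorname{Pf}G=\langle S\rangle$, and the case $n=1$ identifies the entries of the last matrix. After reordering, $G$ has zero diagonal blocks and off-diagonal blocks $T$ and $-T^{\mathsf T}$. Thus $\|G^{-1}\|=\|T^{-1}\|$. Row $a$ of $F$ has $\ell^2$ norm at most $C\|\psi_a\|$, by Bessel's inequality. Lemma 1 completes the proof. ∎

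## II. A Single Dissipative Event

An *event* $e=(y,s)$ is an action of the dissipator at site $y$, a time $s$ before the measurement. Let $D_e$ be the dissipator with jump operator $O_e=O_y(-s)$. This operator is an even polynomial in the *fields of $e$*, which are

$$
c_{y+l}^\dagger(-s)=\sum_jc_j^\dagger\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{ik(j-y-l)+2is\cos k}\tag{S2}
$$

and their adjoints, with $l$ in a fixed finite range. Splitting the integral into filled and empty momenta writes each such field as $\psi=\psi^++\psi^-$, with $\psi^-\Omega=(\psi^+)^\dagger\Omega=0$.

Let $\sigma_e(k)=-1$ if $0\le y+sv(k)\le x$, and $\sigma_e(k)=1$ otherwise. Define the unitary involution $U_e$ by

$$
U_e\Omega=\Omega,\qquad U_ec_kU_e=\sigma_e(k)c_k.
$$

It measures the parity of the number of particles and holes with $\sigma_e=-1$.

Below, $\mathbb E$ denotes the average over event positions, chosen independently and uniformly in a finite set $\Lambda$, at fixed times. All bounds are uniform in these times.

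**Lemma 3.** *If $\psi$ is a field of $e$ and $\varphi=\psi^\pm$, then*

$$
\mathbb E\|S\varphi S-U_e\varphi U_e\|^2\le C|\Lambda|^{-1/2}.
$$

*Proof.* By taking adjoints, we may assume that $\varphi$ is (S2) restricted to the filled or the empty momenta. Let $w=|\Lambda|^{1/2}$. We may assume $w\ge2|l|+1$, since the claim is trivial for bounded $|\Lambda|$. Split $\varphi$ into three parts, according to whether $y+sv(k)$ is

- (a) within distance $w$ of $0$ or $x$;
- (b) elsewhere in $[0,x]$;
- (c) elsewhere outside $[0,x]$.

Each class is a union of a bounded number of arcs on which $v$ is monotone.

A given $k$ lies in class (a) for at most $4w+2$ values of $y$. Part (a) therefore has mean squared norm at most $Cw/|\Lambda|$.

The phase in (S2) has derivative $j-y-l-sv(k)$. Van der Corput's estimate states that $|\int e^{if}|\le C/\min|f'|$ on an interval where $f'$ is monotone. It bounds the coefficients of part (b) at sites $j\le0$ and $j\ge x$ by

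$$
\frac{C}{w+\operatorname{dist}(j,\{0,x\})}.
$$

The same bound holds for part (c) at sites $0\le j\le x$. These tails have squared norm at most $C/w$.

Apart from these tails, conjugation by $S$ multiplies part (b) by $-1$ and part (c) by $+1$. Conjugation by $U_e$ multiplies the whole parts by the same signs. The total error is at most $C(w/|\Lambda|+1/w)$. ∎

For a field $\psi_a$ of an event $e$, let $\zeta_a$ be either $\psi_a$ or $S\psi_aS$. Let $\bar\zeta_a$ be $\psi_a$ or $U_e\psi_aU_e$, respectively. Define $N_{ab}=\langle\bar\zeta_a\bar\zeta_b\rangle$ if $a$ and $b$ belong to the same event, and $N_{ab}=0$ otherwise. Put

$$
E_{ab}=\langle\zeta_a\zeta_b\rangle_S-N_{ab}.
$$

**Lemma 4.** *We have $|E_{ab}|\le CM$ and $\mathbb E|E_{ab}|\le CM|\Lambda|^{-1/4}$. The same bounds hold, with $N_{ab}=0$, if one of the two fields is replaced by a fixed field of norm one.*

*Proof.* The first bound follows from Lemma 2.

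Suppose the two fields do not belong to the same event, and vary the position $y$ of the event of one of them. That field runs through a family with orthonormal coefficient vectors. Lemma 2 and Bessel's inequality give $\sum_y|\langle\zeta_a\zeta_b\rangle_S|^2\le CM^2$. Hence $\mathbb E|E_{ab}|\le CM|\Lambda|^{-1/2}$.

Now let both fields belong to $e$. By Lemmas 2 and 3, replacing each $\zeta$ by $\bar\zeta$ costs at most $CM|\Lambda|^{-1/4}$ on average. Write $\bar\zeta_b=\bar\zeta_b^++\bar\zeta_b^-$. Since $\bar\zeta_b^+$ annihilates the ground-state bra,

$$
\langle\bar\zeta_a\bar\zeta_b^+\rangle_S=\{\bar\zeta_a,\bar\zeta_b^+\}=N_{ab}.
$$

For the other part, set $\xi=S\bar\zeta_b^-S-U_e\bar\zeta_b^-U_e$. The subtracted term annihilates $\Omega$, so

$$
\langle\bar\zeta_a\bar\zeta_b^-\rangle_S=\frac{\langle\bar\zeta_aS\xi\rangle}{\langle S\rangle}=\langle\bar\zeta_a\,(S\xi S)\rangle_S.
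$$

This is at most $M\|\xi\|$ in modulus. For either choice of $\bar\zeta_b$, the identities $S^2=U_e^2=1$ give $\|\xi\|=\|S\psi_b^-S-U_e\psi_b^-U_e\|$. Lemma 3 finishes the proof. ∎

## III. Summation to All Orders

We now prove Theorem 1. Let $W=a_0^\dagger a_x$.

*Restriction to the light cones.* The Lieb–Robinson bound for local Lindblad dynamics [15] gives the following estimate. If $\gamma\le1$ and $W_s$ is $W$ evolved with any subset of the dissipators, then

$$
\|D_yW_s\|\le Ce^{V_0s-\operatorname{dist}(y,\{0,x\})}
$$

for a constant $V_0>0$. Let $\Lambda$ consist of the sites within distance

$$
R=(V_0+3)(t+\gamma^{-1/2})
$$

of $0$ or $x$. By Duhamel's formula, removing the dissipators outside $\Lambda$ changes $g(x,t)$ by at most $Ce^{-\gamma^{-1/2}}$. Since $g(x,0)\ge c\gamma^{A/2}$, this is within the error allowed in (4). Also,

$$
|\Lambda|\ge\gamma^{-1/2},\qquad\lambda:=\gamma t|\Lambda|\le C(1+\gamma t^2).
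$$

The remaining perturbation is bounded. By stationarity of $\Omega$, its convergent Dyson series reads

$$
g_\Lambda(x,t)=\sum_{m\ge0}\gamma^m\int_{0<s_1<\dots<s_m<t}d^ms\sum_{y_1,\dots,y_m\in\Lambda}\langle D_{e_m}\cdots D_{e_1}W\rangle.\tag{S3}
$$

The total weight of the events at order $m$ is $\lambda^m/m!$.

*Factorization.* Each $D_e$ is a linear combination of maps $Z\mapsto XZY$. Here $X$ and $Y$ are even monomials in the fields of $e$, with at most $r$ factors in total, where $r\ge2$ depends only on $O$. At order $m$ we obtain terms

$$
\langle X_m\cdots X_1\,W\,Y_1\cdots Y_m\rangle,
$$

whose coefficients have total modulus at most $C^m$.

Insert (S1) and move $S$ to the right. By Lemma 2, each term equals $\langle S\rangle\operatorname{Pf}(N+E)$. The entries are those of Lemma 4, supplemented by a block for the four fixed fields in (S1). In that block we put the exact contractions into $N$ and set $E=0$. Its Pfaffian is $g(x,0)/\langle S\rangle$.

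The matrix $N$ is block diagonal after grouping the fields by event. The grouping introduces no sign, because all the monomials are even. Thus

$$
\langle S\rangle\operatorname{Pf}N=g(x,0)\prod_{j=1}^m\langle X_jU_{e_j}Y_jU_{e_j}\rangle.
$$

Summing over the monomials and using $U_e\Omega=\Omega$ gives $g(x,0)\prod_jd(e_j)$, where

$$
d(e)=2\langle O_e^\dagger(U_e-1)O_e\rangle.\tag{S4}
$$

*The error at order $m$.* Every principal sub-Pfaffian of $N$ is at most $3M^2$ in modulus. Indeed, each event block contributes a ground-state expectation of a product of fields of norm one, and the fixed block contributes at most $3M^2$. Expanding the Pfaffian of a sum,

$$
|\operatorname{Pf}(N+E)-\operatorname{Pf}N|\le3M^2\sum_{n\ge1}\sum_{\mathcal P}\prod_{(a,b)\in\mathcal P}|E_{ab}|.\tag{S5}
$$

Here $\mathcal P$ runs over sets of $n$ disjoint pairs of fields. There are at most $(rm+4)^{2n}/n!$ such sets.

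A pair shares an event with at most $2r-2$ other pairs of $\mathcal P$. We can therefore select at least $n/(2r)$ pairs, no two of which share an event. The selected entries are independent under $\mathbb E$. Apply the averaged bound of Lemma 4 to them, and the uniform bound to the rest. The average of each product in (S5) is then at most $z^n$, where

$$
z=CM|\Lambda|^{-1/(8r)}.
$$

Consequently,

$$
\mathbb E|\operatorname{Pf}(N+E)-\operatorname{Pf}N|\le3M^2\big(e^{(rm+4)^2z}-1\big).\tag{S6}
$$

Choose $\delta=1/(32r)$, and take $\epsilon=\delta/(3A)$ in Lemma 2. Then $M\le C\gamma^{-\delta/3}$ and $M^2z\le C\gamma^\delta$.

For $m\le m_0:=\gamma^{-\delta/2}$, the exponent in (S6) is bounded, so its right side is at most $C(m+1)^2\gamma^\delta$. These orders contribute a relative error of at most

$$
C\gamma^\delta\sum_m(m+1)^2\frac{(C\lambda)^m}{m!}\le C\gamma^\delta e^{C'\lambda}.
$$

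For $m>m_0$, use $\|D_e\|\le C$, $|d(e)|\le C$ and $g(x,0)\ge c\gamma^{A/2}$. These orders contribute at most

$$
C\gamma^{-A/2}\sum_{m>m_0}\frac{(C\lambda)^m}{m!}\le C\gamma^{-A/2}e^{-m_0}e^{eC\lambda}\le C\gamma^\delta e^{C'\lambda}.
$$

The factorized terms in (S3) sum to an exponential. We conclude that

$$
\left|\frac{g(x,t)}{g(x,0)}-\exp\Big(\gamma\int_0^tds\sum_{y\in\Lambda}d(y,s)\Big)\right|\le C\gamma^\delta e^{C\gamma t^2}.\tag{S7}
$$

*Identification of the exponent.* The operator $U_e$ commutes with $H$ and with translations. By (S4), $-d(y,s)/4$ is thus the $\mu$-measure of the configurations in which an odd number of velocities satisfy $0\le y+su_i\le x$. This vanishes for $y\notin\Lambda$, where $\sigma_e$ is constant and the number of excitations is even.

The number of indices with $y+su_i\ge0$ is odd precisely when $-y\in sB$, apart from endpoints. The real $y$ giving an odd count in $[0,x]$ therefore form the set $(-sB)\triangle(x-sB)$, up to finitely many points. It consists of a bounded number of intervals, so counting its integer points instead of measuring its length costs $O(1)$.

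The exponent in (S7) is therefore $-\Phi+O(\gamma t)$. Both exponents are nonpositive, and $\gamma t\le\sqrt\gamma\,(1+\gamma t^2)$. This proves (4).

For $x\ge4t$, the sets $sB$ and $sB+x$ overlap in at most one point. This gives (5).

*Positivity.* In each sector with excitations, $\mu$ is absolutely continuous, so $|B|>0$ almost everywhere there. Hence $\Gamma=0$ forces $O\Omega$ to be proportional to $\Omega$.

A nonzero trigonometric polynomial cannot vanish on an arc. The Fermi-sea correlation matrix of a finite interval therefore has all its eigenvalues strictly between $0$ and $1$. The reduced density matrix of the interval then has full rank, and $O\Omega\propto\Omega$ implies that $O$ is a multiple of the identity.

*Linear response.* Equation (2) is the $m=1$ term of (S3), with the sum extended over all sites. Take $R=(V_0+3)t$, so that $|\Lambda|$ is of order $t$ and the omitted sites contribute an exponentially small error.

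For $m=1$, the sum (S5) has boundedly many terms, and its average is at most $CM^C|\Lambda|^{-1/4}$. Multiplying by $\gamma t|\Lambda|$ gives $O(\gamma t^{7/4}M^C)$. Since $x\le t^A$ and the exponent in Lemma 2 is arbitrarily small, (6) follows. This completes the proof of Theorem 1. ∎

*The dephasing coefficient.* By particle–hole symmetry, we may take $k_F\le\pi/2$. For $|h|\le k_F$,

$$
\int_{-\pi}^{\pi}|\sin k-\sin h|\,dk=4(\cos h+h\sin h).
$$

Integrating over $|h|<k_F$ gives $8(2\sin k_F-k_F\cos k_F)$. The region where $k$ is also filled contributes

$$
4\int_{-k_F}^{k_F}k\sin k\,dk=8(\sin k_F-k_F\cos k_F).
$$

The difference is $8\sin k_F$. Hence $\Gamma=4\cdot2\cdot8\sin k_F/(2\pi)^2=8v_F/\pi^2$, which is (9).

## IV. Loss in the Luttinger Model

We prove Theorem 2, using the standard fact that random displacements map Weyl operators to multiples of themselves [16]. The Hamiltonian is

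$$
H=\frac v{2\pi}\int dy\,\big[K(\partial_y\theta)^2+K^{-1}(\partial_y\phi)^2\big],
$$

where $\partial_y\phi/\pi$ is the momentum conjugate to $\theta$. Before smoothing, $\theta$ obeys the wave equation, with

$$
[\partial_s\theta(x),\theta(y)]=-\frac{i\pi v}K\,\delta(x-y).
$$

We smooth $\theta$ with an even, nonnegative, normalized kernel of range $a$. D'Alembert's formula then gives, for $s\ge0$,

$$
[\theta(y,0),\theta(x,s)]=\frac{i\pi}{2K}\,w_s(y-x).
$$

The function $w_s$ is even and lies between $0$ and $1$. It equals the indicator of $[-vs,vs]$ except within distance $2a$ of the endpoints.

The observable is proportional to $V(s)=e^{i[\theta(x,s)-\theta(0,s)]}$. Because the commutator is a number,

$$
O_y^\dagger V(s)O_y=\rho_q\,e^{i\Theta_s(y)}V(s),\qquad\Theta_s(y)=\frac{q\pi}{2K}\big[w_s(y-x)-w_s(y)\big].
$$

Also $O_y^\dagger O_y=\rho_q$, and $\Theta_s$ is odd under $y\mapsto x-y$. Therefore

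$$
\int dy\,D_yV(s)=-h(s)V(s),\qquad h(s)=2\rho_q\int dy\,[1-\cos\Theta_s(y)].
$$

It follows that $\exp(-\gamma\int_0^th(s)\,ds)\,V(t)$ solves (1) exactly. This is an operator identity, so it holds in every initial state.

The two smoothed indicators differ by $\pm1$ on a set of length $2\min(x,2vs)+O(a)$. Elsewhere they agree, except on a set of length $O(a)$. Thus

$$
h(s)=4\rho_q\Big(1-\cos\frac{q\pi}{2K}\Big)\min(x,2vs)+O(\rho_qa),
$$

and integration gives (10). ∎
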